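\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calD}{{\mathcal D}}

\title{Cramer's rule and the Poincar\'e series of Kleinian and Fuchsian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem that writes the Poincar\'e series of a Kleinian
singularity, or of a Fuchsian singularity of genus 0, as a ratio of two Coxeter
polynomials. Both cases come from one system of linear equations, which is solved in a
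few lines. Neither the Coxeter polynomials nor any orbit of a Coxeter element has to be
computed.
\end{abstract}

\section*{Introduction}
A finite group of rotations of the sphere and a cocompact Fuchsian group both have a
graded algebra of invariants. Its spectrum is a Kleinian singularity in the first case and
a Fuchsian singularity in the second. If the quotient of the sphere or of the upper half
plane is a rational curve, then its branching orders also determine a star-shaped
Coxeter-Dynkin diagram and two extensions of it. The main theorem of W.~Ebeling and
D.~Ploog in \cite{EP1} expresses the Poincar\'e series of the algebra through the
characteristic polynomials of the three Coxeter elements.

For Kleinian singularities the formula is due to Ebeling \cite{E02}. Following B.~Kostant
\cite{K}, he used the McKay correspondence and the Clebsch-Gordan formula to solve a linear
system attached to the affine Dynkin diagram, and then applied Cramer's rule. See also
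\cite{S}, and \cite{I} for expansions of such ratios into continued fractions.

For Fuchsian singularities the formula was obtained in \cite{E03} by comparing closed
expressions for the two sides. H.~Lenzing and J.~A.~de la Pe\~na deduced it from the
theory of canonical algebras, see \cite{LP,L2}. The uniform proof in \cite{EP1} combines
Lenzing's results on bilinear lattices \cite{L1} with a computation of the orbit of the
central root under a Coxeter element. A self-contained version for Fuchsian singularities,
valid in every genus, appears in \cite{EP2}.

Our purpose is to prove both parts of the theorem of \cite{EP1} with less work. We take the
use of Cramer's rule from \cite{E02}, but apply it to the star with doubled centre in place
of the affine Dynkin diagram. The linear system can then be solved without any group.
Subtracting the two central equations decouples the arms, each arm becomes a geometric
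progression, and the remaining equation is the Riemann-Roch formula. The Fuchsian case
follows from the same solution by expanding a determinant along one row.

\section{Kleinian and Fuchsian singularities} \label{sec:sing}
Let $A=\bigoplus_{k\geq0}A_k$ be the graded coordinate algebra of the singularity. We only
need the standard description of the spaces $A_k$ by divisors \cite[Theorem~5.1]{P}, which
is also the starting point of \cite{EP1}. We state it so that one family of divisors serves
both classes, and then recall where it comes from.

\paragraph{Description by divisors.}
Let $p_1,\ldots,p_r$, $r\geq0$, be distinct points of $Z=\PP^1$, let
$\alpha_1,\ldots,\alpha_r\geq2$ be integers, and let $K$ be a canonical divisor of $Z$.
Write $L(D)=H^0(Z,\calO_Z(D))$. For $m\in\ZZ$ put
\[ D_m:=-mK-\sum_{i=1}^r\Big(m-\Big\lfloor\frac{m}{\alpha_i}\Big\rfloor\Big)p_i , \]
and set
\[ d(m):=\deg D_m=(2-r)m+\sum_{i=1}^r\Big\lfloor\frac{m}{\alpha_i}\Big\rfloor, \qquad
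   \chi:=2-r+\sum_{i=1}^r\frac1{\alpha_i}. \]
For suitable such data and all $k\geq0$, one has
\begin{itemize}
\item[(K)] $A_k\cong L(D_k)$ and $\chi>0$ for a Kleinian singularity,
\item[(F)] $A_k\cong L(D_{-k})$ and $\chi<0$ for a Fuchsian singularity of genus 0.
\end{itemize}
These are the gradings used in \cite[Section~1]{EP1}, of exponent $R=-1$ and $R=1$
respectively. Up to linear equivalence, $D_k$ and $D_{-k}$ are the divisors called
$D^{(k)}_{\rm Klein}$ and $D^{(k)}_{\rm Fuchs}$ there. In type $A_\mu$ there are several
gradings of the form (K), and we allow all of them; see Remark~\ref{rem:A}.

\paragraph{Equivariant description.}
Let $\Gamma$ be a finite subgroup of ${\rm PSU}(2)$ acting on $\calD=\PP^1$, or a cocompact
Fuchsian group of genus 0 acting on $\calD=\HH$. Let $T_\calD$ be the tangent bundle. Then
$A_k=H^0(\calD,T_\calD^{m})^\Gamma$, with $m=k$ in the first case and $m=-k$ in the second.
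The $p_i$ are the branch points of $\calD\to Z=\calD/\Gamma$, and over $p_i$ this map has
the local form $q=\lambda^{\alpha_i}$.

Invariant sections of $T_\calD^m$ are pullbacks of meromorphic sections of $T_Z^m$. The
pullback of $q^\nu(\partial/\partial q)^{\otimes m}$ has order $\alpha_i(\nu-m)+m$, so it is
holomorphic exactly when $\nu\geq m-\lfloor m/\alpha_i\rfloor$. Hence
$H^0(\calD,T_\calD^m)^\Gamma\cong L(D_m)$. The Riemann-Hurwitz and Gauss-Bonnet formulas
give $\chi=2/|\Gamma|$ and $\chi=-{\rm area}(\HH/\Gamma)/2\pi$ respectively.

\paragraph{The configuration of curves.}
Consider the star with centre $E$ and $r$ chains $E^i_1,\ldots,E^i_{\alpha_i-1}$, in which
$E^i_{\alpha_i-1}$ is joined to $E$. It is the dual graph of a configuration of rational
$(-2)$-curves. In the Kleinian case this is the exceptional divisor of the minimal
resolution, and in the Fuchsian case it is the resolved boundary of the natural
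compactification \cite{P}. Only the graph matters below.

\section{Lattices and the Poincar\'e series}
The \emph{Poincar\'e series} of the singularity is
\[ p_A(t)=\sum_{k\geq0}\dim(A_k)\,t^k . \]

\paragraph{Coxeter elements.}
Let $V$ be a lattice with an ordered basis $B=(e_1,\ldots,e_n)$ of \emph{roots}, which means
$\langle e_a,e_a\rangle=-2$. A root $e$ defines the reflection
$s_e(v)=v+\langle v,e\rangle e$. The \emph{Coxeter element} and the \emph{Coxeter
polynomial} of $B$ are
\[ \tau=s_{e_1}\cdots s_{e_n}, \qquad \Delta(t)=\det(t\cdot{\rm id}-\tau). \]
This polynomial equals $\det({\rm id}-t\tau^{-1})$, the normalisation of \cite{EP2,E18}. The
preprint \cite{EP1} writes $\det(\tau-t\cdot{\rm id})$, with which the formulas below hold
up to an overall minus sign.

\paragraph{The three lattices.}
Let $V_-$ be the intersection lattice of the star, with the basis
\[ B_-=(E^1_1,\ldots,E^1_{\alpha_1-1},\ \ldots,\ E^r_1,\ldots,E^r_{\alpha_r-1},\ E). \]
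Adjoin isotropic vectors $u$ and $w$, orthogonal to $V_-$, with $\langle u,w\rangle=1$. The
lattices $V_0=V_-\oplus\ZZ u$ and $V_+=V_0\oplus\ZZ w$ have the bases of roots
\[ B_0=(B_-,\,E-u), \qquad B_+=(B_0,\,u-w). \]
The only nonzero products of distinct vectors of $B_+$ are
\begin{gather*}
 \langle E^i_j,E^i_{j+1}\rangle=\langle E^i_{\alpha_i-1},E\rangle
   =\langle E^i_{\alpha_i-1},E-u\rangle=\langle E-u,u-w\rangle=1, \\
 \langle E,E-u\rangle=-2 .
\end{gather*}
Denote the Coxeter polynomials of $B_-$, $B_0$, $B_+$ by $\Delta_-$, $\Delta_0$, $\Delta_+$.

\begin{theorem}[{\cite[Theorem~1]{EP1}}] \label{thm:main}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] A Kleinian singularity has Poincar\'e series $p_A=\Delta_-/\Delta_0$.
\item[{\rm (ii)}] A Fuchsian singularity of genus $0$ has Poincar\'e series
$p_A=\Delta_+/\Delta_0$.
\end{itemize}
\end{theorem}

\begin{remark} \label{rem:A}
The finite subgroups of ${\rm PSU}(2)$ yield all Kleinian singularities except those of
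type $A_{2n}$, but (K) covers this type too. Write $A_\mu$ as $\xi\eta=\zeta^{a+b}$ with
$a,b\geq1$ and $a+b=\mu+1$, and give $\xi,\eta,\zeta$ the degrees $a,b,1$. Then
$\zeta^{-k}A_k$ has a basis consisting of the powers $(\xi/\zeta^a)^\nu$ with
$-k/b\leq\nu\leq k/a$. So (K) holds, the $\alpha_i$ being those of $a,b$ which exceed 1.

The grading of $A_{2n}$ by the degrees $2n+1,\,2n+1,\,2$ has exponent $-2$ and lies outside
the setting of \cite{EP1}, as pointed out in \cite[Remark~2]{E18}. Formula (i) is false for
it. Indeed, the algebra vanishes in degree 1, whereas by Proposition~\ref{prop:series} the
coefficient of $t$ in $\Delta_-/\Delta_0$ is $3-r$, and a chain has $r\leq2$.
\end{remark}

\section{Proof of the Theorem} \label{sec:proof}

\paragraph{An algebraic result.}
We start with a classical formula of Coxeter, see \cite{C} and
\cite[Ch.~V, \S6, Exercice~3]{B}.

\begin{lemma} \label{lem:cox}
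For an ordered basis $(e_1,\ldots,e_n)$ of roots one has $\Delta=\det M$, where
\[ M_{aa}=1+t, \qquad M_{ab}=-\langle e_a,e_b\rangle, \quad
   M_{ba}=-t\,\langle e_a,e_b\rangle \quad (a<b). \]
\end{lemma}

\begin{proof}
Compute $v'=\tau v$ by applying $s_{e_n},\ldots,s_{e_1}$ in turn. As $s_{e_a}$ changes only
the $a$-th coordinate,
\[ v'_a=-v_a+\sum_{b<a}\langle e_a,e_b\rangle v_b+\sum_{b>a}\langle e_a,e_b\rangle v'_b . \]
Thus $(I-N)\tau=-(I-N^\top)$, where $N$ is the strictly upper triangular part of the Gram
matrix. Hence $(I-N)(tI-\tau)=M^\top$, and $\det(I-N)=1$.
\end{proof}

\begin{proposition} \label{prop:series}
For arbitrary $\alpha_1,\ldots,\alpha_r$ one has
\[ \frac{\Delta_-}{\Delta_0}=\sum_{k\geq0}\big(1+d(k)\big)t^k, \qquad
   \frac{\Delta_+}{\Delta_0}=t+\sum_{k\geq0}\big(1+d(-k)\big)t^k . \]
\end{proposition}

\begin{proof}
Let $M_+$, $M_0$, $M_-$ be the matrices of Lemma~\ref{lem:cox}. Deleting the last row and
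column turns $M_+$ into $M_0$ and $M_0$ into $M_-$. The matrix $M_0$ is unipotent at $t=0$,
so it is invertible over $\ZZ[[t]]$. Let $x^i_j$, $y$, $z$ be the entries of
$M_0^{-1}(0,\ldots,0,1)^\top$ at $E^i_j$, $E$, $E-u$. By Cramer's rule,
$z=\Delta_-/\Delta_0$. With $x^i_0:=0$ and $x^i_{\alpha_i}:=y+z$, the equations for these
entries are
\begin{align}
 x^i_{j+1}-x^i_j &= t\,(x^i_j-x^i_{j-1}) \qquad (0<j<\alpha_i), \label{eq:arm} \\
 (1+t)y+2z       &= t\sum\nolimits_i x^i_{\alpha_i-1},          \label{eq:E} \\
 2ty+(1+t)z      &= t\sum\nolimits_i x^i_{\alpha_i-1}+1.        \label{eq:Eu}
\end{align}
Subtracting (\ref{eq:Eu}) from (\ref{eq:E}) gives $(1-t)(y+z)=-1$. By (\ref{eq:arm}), we have
$x^i_j=(1+t+\cdots+t^{j-1})\,x^i_1$, and the case $j=\alpha_i$ shows that
$x^i_1=-1/(1-t^{\alpha_i})$. The left side of (\ref{eq:E}) is $(1+t)(y+z)+(1-t)z$, so
(\ref{eq:E}) becomes
\[ (1-t)z=\frac{1+t}{1-t}-\sum_{i=1}^r\frac{t+\cdots+t^{\alpha_i-1}}{1-t^{\alpha_i}}
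         =1+\sum_{k\geq1}\big(2-\#\{i:\alpha_i\nmid k\}\big)t^k . \]
For $k\geq1$, the coefficient of $t^k$ on the right is $d(k)-d(k-1)$. Since $d(0)=0$, this
proves the first formula.

The last row and the last column of $M_+$ are $(0,\ldots,0,-t,1+t)$ and
$(0,\ldots,0,-1,1+t)^\top$. Expansion along the last row therefore gives
\begin{equation} \label{eq:leaf}
 \Delta_+=(1+t)\Delta_0-t\Delta_- ,
\end{equation}
so that $\Delta_+/\Delta_0=t+1-\sum_{k\geq1}\big(1+d(k-1)\big)t^k$. Finally,
$\lfloor(k-1)/\alpha_i\rfloor+\lfloor-k/\alpha_i\rfloor=-1$ implies $d(k-1)+d(-k)=-2$, and
the second formula follows.
\end{proof}

\paragraph{Computing the Poincar\'e series.}
On $\PP^1$ one has $\dim L(D)=1+\deg D$ whenever $\deg D>-2$. The inequality
$\lfloor m/\alpha_i\rfloor\geq(m+1)/\alpha_i-1$, valid for all $m\in\ZZ$, gives
$d(m)\geq(m+1)\chi-2$. Hence
\[ \dim L(D_m)=1+d(m) \qquad\text{if } (m+1)\chi>0 . \]
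In case (K) this applies to every $m=k\geq0$, and Proposition~\ref{prop:series} gives (i).
In case (F) it applies to $m=-k$ for every $k\geq2$, so the two sides of (ii) agree in
these degrees. In degrees 0 and 1 both sides have the coefficients 1 and 0, because $D_0=0$
and $D_{-1}=K$. This proves Theorem~\ref{thm:main}. \qed

\section{Geometrical interpretation}

\paragraph{Euler characteristics and duality.}
Proposition~\ref{prop:series} makes no assumption on the sign of $\chi$. It says that
$\Delta_-/\Delta_0$ is always the generating series of the Euler characteristics of the
line bundles $\calO_Z(D_k)$. The sign only decides whether $H^1$ vanishes for the bundles
$\calO_Z(D_k)$, $k\geq0$, or for the bundles $\calO_Z(D_{-k})$, $k\geq2$.

The relation $d(k-1)+d(-k)=-2$ comes from the equality of divisors $D_{k-1}+D_{-k}=K$. Thus
attaching the vertex $u-w$ to the diagram corresponds to Serre duality on $Z$. The extra
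summand $t$ in Proposition~\ref{prop:series} accounts for $H^1(Z,\calO_Z(K))\cong\CC$.

\paragraph{Comparison with the other approaches.}
Two steps of Section~\ref{sec:proof} have counterparts in earlier work. Identity
(\ref{eq:leaf}) is the familiar recursion for attaching an end vertex, and it is used for
extended canonical algebras in \cite{LP}. The cancellation between (\ref{eq:E}) and
(\ref{eq:Eu}) reflects the observation in \cite{EP1} that $s_Es_{E-u}$ acts trivially on
$V_0/\ZZ u$. The contribution here is to use this cancellation to solve the linear system
directly.

In \cite{EP1} the two ratios are first converted into sums over Coxeter orbits by means of
\cite[\S18]{L1}, and then the forward and the backward orbit of $E$ are determined. In
\cite{EP2} the conversion is proved, in the Fuchsian case, by following the orbit of $u-w$
with the help of an Eichler-Siegel transformation; the orbit of $E$ is still needed
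afterwards. The direct calculation in \cite{E03} requires closed expressions for
$\Delta_0$, $\Delta_+$ and $p_A$. The argument via the McKay correspondence in \cite{E02}
uses the representations of a finite group and gives only part (i). All of these steps are
replaced by equations (\ref{eq:arm})--(\ref{eq:leaf}). We do not address the categorical
lifts of the Coxeter elements constructed in \cite{EP1,EP2}, which are not part of
Theorem~\ref{thm:main}.

\begin{thebibliography}{EP2}

\bibitem[B]{B} N.~Bourbaki: Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6. Hermann,
Paris, 1968.

\bibitem[C]{C} H.~S.~M.~Coxeter: The product of the generators of a finite group generated
by reflections. Duke Math.\ J.\ {\bf 18}, 765--782 (1951).

\bibitem[E1]{E02} W.~Ebeling: Poincar\'e series and monodromy of a two-dimensional
quasihomogeneous hypersurface singularity. Manuscripta Math.\ {\bf 107}, 271--282 (2002).

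\bibitem[E2]{E03} W.~Ebeling: The Poincar\'e series of some special quasihomogeneous surface
singularities. Publ.\ RIMS, Kyoto Univ.\ {\bf 39}, 393--413 (2003).

\bibitem[E3]{E18} W.~Ebeling: A McKay correspondence for the Poincar\'e series of some finite
subgroups of ${\rm SL}_3(\CC)$. J.\ Singul.\ {\bf 18}, 397--408 (2018).

\bibitem[EP1]{EP1} W.~Ebeling, D.~Ploog: McKay correspondence for the Poincar\'e series of
Kleinian and Fuchsian singularities. arXiv:0809.2738.

\bibitem[EP2]{EP2} W.~Ebeling, D.~Ploog: Poincar\'e series and Coxeter functors for Fuchsian
singularities. arXiv:0903.4692.

\bibitem[I]{I} G.~Ilyuta: Poincar\'e series of Klein groups, Coxeter polynomials, the Burau
representation and Milnor invariants. arXiv:0902.3414.

\bibitem[K]{K} B.~Kostant: The McKay correspondence, the Coxeter element and representation
theory. Ast\'erisque, num\'ero hors s\'erie, 209--255 (1985).

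\bibitem[L1]{L1} H.~Lenzing: Coxeter transformations associated with finite dimensional
algebras. In: Computational methods for representations of groups and algebras, Progr.\
Math.\ {\bf 173}, Birkh\"auser, Basel, 1999, 287--308.

\bibitem[L2]{L2} H.~Lenzing: The algebraic theory of Fuchsian singularities.
arXiv:1909.10362.

\bibitem[LP]{LP} H.~Lenzing, J.~A.~de la Pe\~na: Extended canonical algebras and Fuchsian
singularities. arXiv:math/0611532.

\bibitem[P]{P} H.~Pinkham: Normal surface singularities with $\CC^*$ action. Math.\ Ann.\
{\bf 227}, 183--193 (1977).

\bibitem[S]{S} R.~Suter: Quantum affine Cartan matrices, Poincar\'e series of binary
polyhedral groups, and reflection representations. arXiv:math/0503542.

\end{thebibliography}

\end{document}
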